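\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\der}{\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Potentials without normal crossings]
{Potentials of a family of arrangements of hyperplanes without normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prudhom and Varchenko described the Frobenius algebra of functions on the critical set of the master function of an arrangement in $\C^k$ by derivatives of orders $2k$ and $2k+1$ of two potentials. They assumed that the arrangement has normal crossings and that the weights are unbalanced. We remove the first assumption: potentials exist on every stratum of the discriminant, and they are again sums over elementary subarrangements.

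The second assumption is weakened to the requirement that the number of critical points equals the absolute value of the Euler characteristic. For arrangements with normal crossings and nonempty critical set, we prove that this requirement is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

The functions on the critical set of the master function of a weighted arrangement form a Frobenius algebra. For arrangements with normal crossings, Prudhom and Varchenko \cite{PV} encoded this algebra in two potential functions. The arrangements that come from integrable systems usually do not have normal crossings. In this paper we construct potentials for arbitrary essential arrangements.

\subsection{Statement of results}\label{s:res}
Let $J=\{1,\dots,n\}$, and let $g_j$, $j\in J$, be nonzero linear functions of $t\in\C^k$ that span $(\C^k)^*$. Put $f_j=g_j+z_j$. A point $z=x$ of $\C^n$ determines an arrangement $\A(x)$ of hyperplanes $H_j(x)=\{g_j+x_j=0\}$ in $\C^k$, with complement $U(x)$. Hyperplanes are allowed to coincide. For a weight $a\in(\C^\times)^n$, the master function and the algebra of functions on its critical set are
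\[
\Phi=\sum_{j\in J}a_j\log f_j,\qquad
\OO(x,a)=\OO(U(x))\Big/\Big(\frac{\der\Phi}{\der t_1},\dots,\frac{\der\Phi}{\der t_k}\Big).
\]
When the critical set is finite, this algebra carries the Grothendieck residue form $(\,,\,)_x$.

Put $p_j=a_j/f_j$ and $\der_j=\der/\der z_j$. For $I\subset J$ write $p_I=\prod_{i\in I}p_i$ and $\der_I=\prod_{i\in I}\der_i$. Call $I$ a \emph{basis} if $(g_i)_{i\in I}$ is a basis of $(\C^k)^*$. When the critical set is finite, the elements $p_I$ labeled by bases span $\OO(x,a)$, see Lemma \ref{l:bez}.

Two points of $\C^n$ belong to the same \emph{stratum} if the same collections of hyperplanes have nonempty intersection at both points. The open stratum $\C^n-\Delta$ parametrizes the arrangements with normal crossings, and the other strata make up the discriminant $\Delta$. The number $\mu(\Sigma)=|\chi(U(x))|$ is the same for all points $x$ of a stratum $\Sigma$. We call a weight $a$ \emph{complete} for $\Sigma$ if
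\[
\dim\OO(x,a)=\mu(\Sigma)\qquad\text{for all }x\in\Sigma .
\]
If $\mu(\Sigma)>0$, it is enough to check this at one point, see Lemma \ref{l:one}. Unbalanced weights, in particular positive weights, are complete, see Section \ref{s:crit}.

\begin{thm}\label{t:main}
Let $\Sigma$ be any stratum and $a$ a complete weight for $\Sigma$. There are a homogeneous polynomial $P$ of degree $2k$ and a multivalued holomorphic function $Q$ on a Zariski open neighborhood of $\Sigma$ in $\C^n$ such that
\begin{align}
(p_I,p_L)_x&=(-1)^k\,\der_I\der_LP(x),\label{e:P}\\
(p_jp_I,p_L)_x&=(-1)^k\,\der_j\der_I\der_LQ(x)\label{e:Q}
\end{align}
for all $x\in\Sigma$, all bases $I,L$ and all $j\in J$. Both $P$ and $Q$ are sums over the elementary subarrangements of $\Sigma$, and each summand depends only on the variables $z_j$ of its subarrangement.
\end{thm}

The case of $\Sigma=\C^n-\Delta$ and unbalanced $a$ is \cite[Theorem 1.1]{PV}. An elementary subarrangement in \cite{PV} is a chain of circuits. On a general stratum the circuits are replaced by \emph{blocks}, which are certain subarrangements that change only by translations and dilations as $x$ moves in $\Sigma$. If no sum of weights vanishes, the potentials are given by formula \eqref{e:pot}.

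\begin{example}
Take five lines of weight $1$ with $g_1=g_2=t_1$, $g_3=g_4=t_2$, $g_5=t_1+t_2$. Let $\Sigma$ be the stratum that is open in $\{z_5=z_1+z_3\}$, so that $H_1,H_3,H_5$ meet at a point. Put
\[
\ell_1=z_2-\tfrac13(z_1+2z_5-2z_3),\quad
\ell_2=z_4-\tfrac13(z_3+2z_5-2z_1),\quad
\ell_3=z_2+z_4-z_5 .
\]
Then
\begin{align*}
Q={}&\tfrac{9}{64}\big(\ell_1^4\log\ell_1+\ell_2^4\log\ell_2\big)+\tfrac1{24}\,\ell_3^4\log\ell_3\\
&+\tfrac1{24}(z_2-z_1)^2(2z_4-z_3-z_5)^2\log(z_2-z_1)\\
&+\tfrac1{24}(z_4-z_3)^2(2z_2-z_1-z_5)^2\log(z_4-z_3),
\end{align*}
and $P$ is obtained by erasing the logarithms and dividing by $5$. For instance,
\[
(p_1p_3,p_1p_3)_x=\frac2{15},\qquad
(p_1^2p_3,p_1p_3)_x=\frac1{9(x_4-x_3)}-\frac2{9(x_2-x_1)} .
\]
Off the discriminant the first number is $7/15$. Thus the potentials of $\C^n-\Delta$ do not serve for $\Sigma$.
\end{example}

For $x\notin\Delta$ the critical set is finite for every weight, see Corollary \ref{c:fin}. So one can ask for which weights the theorem of \cite{PV} is true.

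\begin{thm}\label{t:conv}
Let $a\in(\C^\times)^n$, and let $\Omega\subset\C^n-\Delta$ be an open set such that $\OO(x,a)\ne0$ for some $x\in\Omega$. A holomorphic function $P$ satisfying \eqref{e:P} on $\Omega$ exists if and only if $a$ is complete for $\C^n-\Delta$.
\end{thm}

\subsection{Frobenius like structures}
Potentials of a family of arrangements were introduced by Varchenko \cite{V4}, who constructed them for generic arrangements. Hertling and Varchenko \cite{HV} proved their local existence on $\C^n-\Delta$ from a system of axioms, and global formulas were found in \cite{PV}. The axioms require a flat bundle over an open subset of $\C^n$. They do not apply to a stratum of $\Delta$, where the algebras form a bundle over $\Sigma$ only, while \eqref{e:Q} involves derivatives in all $n$ directions.

For unbalanced weights, the constancy of $(p_I,p_L)_x$ on a stratum follows from \cite{V5}, and so does the existence of some polynomial $P$. What is new in Theorem \ref{t:main} is the potential $Q$, the local form of both potentials, and the range of weights. The shape of formula \eqref{e:pot} and the degree count in Section \ref{s:pot} are modeled on \cite{PV}. The rest of the proof is different: we follow the critical points as $x$ approaches the boundary of $\Sigma$. The rescaling used for this goes back to \cite{RV}; see also \cite{ABF}.

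\subsection{Bethe algebra}
For unbalanced weights, the multiplication operators of $\OO(x,a)$ act on the space of singular vectors of the arrangement and form its Bethe algebra \cite{V3,V5}. Gaudin models correspond to discriminantal arrangements \cite{SV,V3}. Mukhin and Varchenko \cite{MV} pointed out that these are not covered by \cite{PV}, and found potentials for the $\mathfrak{sl}_2$ Gaudin model on $(\C^2)^{\otimes n}$ by a direct computation. Theorem \ref{t:main} applies to the $\mathfrak{sl}_2$ discriminantal arrangements with generic highest weights, see Section \ref{s:elem}. It does not contain the result of \cite{MV}, where the highest weights are special.

If the operators $\der_I$ are replaced by suitable linear combinations, as they are in \cite{MV}, then a single explicit pair of functions serves for all strata and all weights with finite critical set, see Theorem \ref{t:univ}.

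\subsection{Exposition of material}
Sections \ref{s:arr} and \ref{s:str} contain preliminaries on residues and strata. The potentials are defined in Section \ref{s:el}. Section \ref{s:wall} describes the critical points near the boundary of a stratum, and Theorem \ref{t:main} is deduced in Section \ref{s:pot}. Section \ref{s:univ} treats arbitrary weights, and Section \ref{s:conv} proves Theorem \ref{t:conv}.

\section{Arrangements}\label{s:arr}

\subsection{Notation}
For $A\subset J$ put $a_A=\sum_{j\in A}a_j$, and let $\rk A$ be the dimension of the span of $(g_j)_{j\in A}$. For $m\in\mathbb Z_{\ge0}^J$ put $m(A)=\sum_{j\in A}m_j$, $p^m=\prod p_j^{m_j}$ and $\der^m=\prod\der_j^{m_j}$. For a $k$-element set $I$, let $d_I$ be the determinant of $(g_i)_{i\in I}$, taken in increasing order. For a basis $I$ put
\[
c_I=d_I^{-2}\prod_{i\in I}a_i .
\]
Sums over $I$ or $L$ run over bases. We also allow $k=0$, $J=\emptyset$. In that case $U$ is a point, which counts as a critical point with Hessian $1$.

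\subsection{Critical points}\label{s:crit}
A weight is \emph{unbalanced} if no dense edge of the projective closure of the arrangement has weight zero, the hyperplane at infinity having weight $-a_J$. Let $\UU$ be the set of weights with $a_A\neq0$ for every nonempty $A\subset J$. The weight of any edge is $\pm a_A$ for some nonempty $A$, so the weights in $\UU$ are unbalanced for all $x$.

\begin{thm}[\cite{V1,OT,Si}, {\cite[Section 4]{V3}}]\label{t:count}
Fix $x\in\C^n$. For generic $a$, the function $\Phi$ has exactly $(-1)^k\chi(U(x))$ critical points, all nondegenerate. For unbalanced $a$ we have $\dim\OO(x,a)=(-1)^k\chi(U(x))$. \qed
\end{thm}

To apply this theorem to coinciding hyperplanes, merge them and add their weights.

\subsection{Residue}\label{s:resid}
Suppose that the critical set is finite. Let $\rho_x:\OO(x,a)\to\C$ be $(-1)^k$ times the sum of the Grothendieck residues at the critical points, so that $(h_1,h_2)_x=(-1)^k\rho_x(h_1h_2)$. A nondegenerate critical point $u$ contributes $(-1)^kh(u)/\Hess\Phi(u)$ to $\rho_x(h)$.

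We use two standard facts, see \cite[Chapter 5]{GH}. The form $(\,,\,)_x$ is nondegenerate. Under a small holomorphic deformation of $\Phi$, an isolated critical point splits into critical points of the same total multiplicity, and the sum of the residues at these points is holomorphic in the parameters.

The critical point equations give the following relations in $\OO(x,a)$:
\begin{equation}\label{e:rel}
\sum_{j\in J}g_j(v)\,p_j=0\quad(v\in\C^k),\qquad \sum_{j\in J}x_jp_j=a_J .
\end{equation}
Write $g(v)=(g_j(v))_{j\in J}$. An affine change of the variable $t$ shows that
\begin{equation}\label{e:hom}
\rho_{cx+g(v)}(p^m)=c^{\,2k-m(J)}\rho_x(p^m),\qquad c\in\C^\times,\ v\in\C^k .
\end{equation}

The next lemma is a form of the orthogonality of Bethe vectors \cite{V2,V3}.

\begin{lem}\label{l:bez}
For critical points $u,u'$ we have
\begin{equation}\label{e:orth}
\sum_Ic_I^{-1}p_I(u)p_I(u')=\delta_{u,u'}\,(-1)^k\Hess\Phi(u).
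\end{equation}
If the critical set is finite, then $h=\sum_Ic_I^{-1}\rho_x(hp_I)\,p_I$ for all $h\in\OO(x,a)$.
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, the left-hand side of \eqref{e:orth} is the determinant of the $k\times k$ matrix $M=\sum_ja_j\,g_j\otimes g_j/(f_j(u)f_j(u'))$. For $u=u'$, the matrix $-M$ is the matrix of second derivatives of $\Phi$. For $u\ne u'$ we have $M(u'-u)=d\Phi(u)-d\Phi(u')=0$. This proves \eqref{e:orth}.

If all critical points are nondegenerate, \eqref{e:orth} gives
\[
\rho_x(hh')=\sum_Ic_I^{-1}\rho_x(hp_I)\rho_x(h'p_I).
\]
The same argument applies after a linear function of $t$ is added to $\Phi$. Add a small generic one, sum over the critical points near the original ones, and pass to the limit. This proves the last identity in general, and the lemma follows because $(\,,\,)_x$ is nondegenerate.
\end{proof}

\section{Strata of the discriminant}\label{s:str}

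\subsection{Walls}
For $A\subset J$, let $D_A\subset\C^n$ be the linear subspace of all $z$ with $\bigcap_{j\in A}H_j(z)\neq\emptyset$. If $A$ is a circuit, that is, a minimal dependent set, then $D_A$ is a hyperplane. In general $D_A$ is the intersection of the hyperplanes $D_C$ over the circuits $C\subset A$. Hence the closure $\bar\Sigma$ of a stratum is a linear subspace, and $\Sigma$ is the complement in $\bar\Sigma$ of finitely many hyperplanes. We call them the \emph{walls} of $\Sigma$. The points of a wall $W$ that lie on no other wall form a stratum $W^\circ$.

\subsection{Complete weights}\label{s:compl}
Let $x\in\Sigma$, and let $\OO(x,a)$ have finite dimension $d$. Deforming $a$ into $\UU$ and using Theorem \ref{t:count}, we see that
\begin{equation}\label{e:le}
d\le\mu(\Sigma).
\end{equation}
If $d=\mu(\Sigma)$, then for $(x',a')\in\Sigma\times\UU$ close to $(x,a)$, all critical points are close to those for $(x,a)$. Therefore $\rho_x(p^m)$ is holomorphic on $\Sigma\times\UU$, and its value at a complete weight $a$ is the limit of its values as $a'\in\UU$ tends to $a$.

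\begin{lem}\label{l:one}
If $\dim\OO(x,a)=\mu(\Sigma)>0$ for one point $x\in\Sigma$, then $a$ is complete for $\Sigma$.
\end{lem}

\begin{proof}
For $j\in J$ and $0<|s|\le\mu(\Sigma)$, consider the sum of the values of $f_j^s$ at the critical points, counted with multiplicity. This function is holomorphic on $\Sigma\times\UU$ and bounded near $(x,a)$.

The complement of $\Sigma\times\UU$ in $\Sigma\times\C^n$ is the union of the irreducible hypersurfaces $\Sigma\times\{a_A=0\}$. Along each of them that contains $(x,a)$, the negative Laurent coefficients of our function vanish on an open set, hence identically. By Riemann's extension theorems, the function extends holomorphically to a neighborhood of $\Sigma\times\{a\}$. So for any $x'\in\Sigma$, the values of $f_j^{\pm1}$ at the critical points stay bounded as $a'\in\UU$ tends to $a$. These critical points therefore stay in a compact set $K\subset U(x')$.

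The pairs $(t,a')\in U(x')\times\C^n$ with $t$ critical for $a'$ form a vector bundle over $U(x')$. Those with $a'\in\UU$ form a Zariski open subset, which is nonempty since $\mu(\Sigma)>0$, and hence dense. Thus the critical set for $(x',a)$ lies in $K$. It is a compact affine variety, so it is finite. All $\mu(\Sigma)$ critical points for $(x',a')$ tend to it, so its total multiplicity is $\mu(\Sigma)$.
\end{proof}

\subsection{Localization and restriction}\label{s:loc}
For each $A\subset J$, with $r=\rk A$, fix linear coordinates $(t',t'')\in\C^r\times\C^{k-r}$ that have the same volume form as $t$ and in which the $g_j$, $j\in A$, depend on $t'$ only. Let $J^A$ be the set of $j$ with $g_j(0,t'')\not\equiv0$. We obtain two families of the kind considered in Section \ref{s:res}:
\begin{itemize}
\item the \emph{localized family} $(g_j(t'))_{j\in A}$ in $\C^r$;
\item the \emph{restricted family} $(g_j(0,t''))_{j\in J^A}$ in $\C^{k-r}$.
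\end{itemize}
They keep the weights $a_j$. Denote their master functions by $\Phi_A$, $\Phi^A$ and their residue functionals by $\rho_{A,x}$, $\rho^A_x$. When these functionals are applied to $p^m$, only the factors with $j\in A$, respectively $j\in J^A$, are kept.

By inclusion and exclusion, the complement of the localized arrangement at $x\in\Sigma$ has Euler characteristic
\begin{equation}\label{e:chi}
\chi_A=\sum_{B\subset A,\ \Sigma\subset D_B}(-1)^{|B|}.
\end{equation}

For $y\in D_A$, the intersection $\bigcap_{j\in A}H_j(y)$ has the form $\{t'=\theta\}$. On it, the hyperplanes labeled by $J^A$ cut out the member of the restricted family with parameter
\[
y^A=\big(y_j+g_j(\theta,0)\big)_{j\in J^A}.
\]

\section{Elementary subarrangements}\label{s:el}

\subsection{Blocks}
Fix a stratum $\Sigma$ and a point $\xi\in\Sigma$. A subset $A\subset J$ is a \emph{block} of $\Sigma$ if
\begin{enumerate}
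\item[(i)] $W_A=\bar\Sigma\cap D_A$ is a wall of $\Sigma$;
\item[(ii)] for $y\in W_A^\circ$, no hyperplane $H_j(y)$ with $j\notin A$ contains $\bigcap_{i\in A}H_i(y)$;
\item[(iii)] $\chi_A\ne0$.
\end{enumerate}
Let $A$ be a block. The hyperplanes labeled by $B\subset J^A$ intersect at the parameter $y^A$ if and only if $y\in D_{A\cup B}$. Hence all the points $y^A$, $y\in W_A^\circ$, lie in one stratum of the restricted family. Denote it by $\Sigma^A$.

Fix a linear form $w_A$ in the variables $z_j$, $j\in A$, that vanishes on $D_A$ and has $w_A(\xi)=1$. Then $W_A=\bar\Sigma\cap\ker w_A$. For $x\in\Sigma$ we have $w_A(x)\neq0$ and $x-w_A(x)\xi\in D_A$. So \eqref{e:hom} gives
\begin{equation}\label{e:rigid}
\rho_{A,x}(p^m)=\rho_{A,\xi}(p^m)/w_A(x)\qquad\text{if } m(A)=2\rk A+1 .
\end{equation}

\subsection{Prepotentials}
Let $a\in\UU$, and let $A$ be a block of rank $r$. Put $\der_\xi=\sum_j\xi_j\der_j$ and
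\[
T_A(z)=\frac1{(2r+1)!}\,\rho_{A,\xi}\Big(\Big(\sum_{j\in A}z_jp_j\Big)^{2r+1}\Big).
\]
The residue is taken at the fixed point $\xi$, so $T_A$ is a homogeneous polynomial in $z$. The \emph{prepotentials} of $A$ are
\begin{align*}
P_A&=\der_\xi T_A=\frac{a_A}{(2r)!}\,\rho_{A,\xi}\Big(\Big(\sum_{j\in A}z_jp_j\Big)^{2r}\Big),\\
Q_A&=\der_\xi(T_A\log w_A)=P_A\log w_A+T_A/w_A .
\end{align*}

\begin{lem}\label{l:pre}
If $m$ is supported on $A$ and $m(A)=2r+1$, then $\der^mQ_A(x)=\rho_{A,x}(p^m)$ for all $x\in\Sigma$.
\end{lem}

\begin{proof}
By \eqref{e:rel} for the localized family, $T_A$ is invariant under shifts by vectors of $D_A$. So is $w_A$. Therefore
\[
\der^m(T_A\log w_A)=\rho_{A,\xi}(p^m)\log w_A+G,
\]
where $G\in\C[z,w_A^{-1}]$ is homogeneous of degree zero and invariant under these shifts. For $x\in\Sigma$ we get $G(x)=G(w_A(x)\xi)=G(\xi)$. The field $\der_\xi$ is tangent to $\Sigma$, so $\der_\xi G=0$ on $\Sigma$. Hence $\der^mQ_A(x)=\rho_{A,\xi}(p^m)/w_A(x)$, and \eqref{e:rigid} applies.
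\end{proof}

\subsection{Definition of the potentials}\label{s:elem}
We define elementary subarrangements recursively. For $k=0$ there is only the empty sequence. For $k>0$, an \emph{elementary subarrangement} of $\Sigma$ is a sequence $\mathbf A=(A_1,\dots,A_s)$ in which $A_1$ is a block of $\Sigma$ and $(A_2,\dots,A_s)$ is an elementary subarrangement of $\Sigma^{A_1}$. Each $A_h$ is a block of an iterated restriction, and its prepotentials are computed there.

Let $J_h$ be the set of $j$ such that $g_j$ is not in the span of the $g_i$ with $i\in A_1\cup\dots\cup A_{h-1}$. In particular $J_1=J$. For $a\in\UU$ define
\begin{equation}\label{e:pot}
P=\sum_{\mathbf A}\frac{P_{A_1}P_{A_2}\cdots P_{A_s}}{a_{J_1}a_{J_2}\cdots a_{J_s}},\qquad
Q=\sum_{\mathbf A}\frac{Q_{A_1}P_{A_2}\cdots P_{A_s}}{a_{J_2}\cdots a_{J_s}} .
\end{equation}
Let $P^A$ be the polynomial $P$ constructed for $\Sigma^A$. It is homogeneous of degree $2(k-\rk A)$ in the variables $z_j$, $j\in J^A$, and equals $1$ if $\rk A=k$. Then
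\begin{equation}\label{e:rec}
a_JP=\sum_{\text{blocks }A}P_AP^A,\qquad Q=\sum_{\text{blocks }A}Q_AP^A .
\end{equation}

\begin{example}
The blocks of $\C^n-\Delta$ are the circuits. Let $A$ be a circuit of rank $r$ with relation $\sum\lambda_jg_j=0$, where the $\lambda_j$ are the signed maximal minors in the coordinates $t'$. Put $f=\sum\lambda_jz_j$. The function $\Phi_A$ has one critical point, at which $p_j=a_A\lambda_j/f(\xi)$. Formula \eqref{e:orth} gives
\[
P_A=\frac{f^{2r}}{(2r)!}\prod_{j\in A}\frac{a_j}{\lambda_j^2}.
\]
Thus \eqref{e:pot} reduces to the potentials of \cite{PV}, up to terms that do not affect \eqref{e:P} and \eqref{e:Q}.
\end{example}

\begin{example}
Consider the discriminantal arrangement with hyperplanes $t_i=t_l$ of weight $2$ and $t_i=y_b$ of weight $-\Lambda_b$, where $y_1,\dots,y_N$ are distinct. For generic $\Lambda_b$ the weight lies in $\UU$. The walls are given by $y_b=y_c$. A block is the discriminantal arrangement formed by two of the points $y_b$ and a nonempty set of the variables $t_i$.
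\end{example}

\section{Critical points near a wall}\label{s:wall}

\subsection{Admissible monomials}
Let $e\in\{0,1\}$. Call $m\in\mathbb Z_{\ge0}^J$ \emph{$e$-admissible} if
\[
m(J)=2k+e,\qquad m(A)\le2\rk A+e\quad\text{for all }A\subset J,
\]
cf.\ \cite{HV}. The exponent of $p_Ip_L$ is $0$-admissible. Multiplication by $p_j$ turns a $0$-admissible exponent into a $1$-admissible one.

Let $m$ be $1$-admissible. Call $A$ \emph{tight} if $m(A)=2\rk A+1$. In that case $m(B)\le2(\rk(A\cup B)-\rk A)$ for all $B$ disjoint from $A$. Hence
\begin{equation}\label{e:tight}
\begin{gathered}
\text{if $A$ is tight, then $m$ is supported on $A\cup J^A$,}\\
\text{and $m|_{J^A}$ is $0$-admissible for the restricted family.}
\end{gathered}
\end{equation}

\subsection{Degeneration}
In the rest of this section $a\in\UU$.

\begin{lem}\label{l:wall}
Let $W$ be a wall of $\Sigma$, let $y\in W^\circ$, and let $m$ be $e$-admissible. Consider $\rho_{y+\epsilon\xi}(p^m)$ as a function of small $\epsilon\ne0$. If $e=0$, it is regular at $\epsilon=0$. If $e=1$, it has at most a simple pole there, with residue
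\[
\sum_A\rho_{A,\xi}(p^m)\,\rho^A_{y^A}(p^m),
\]
where $A$ runs over the tight blocks with $W_A=W$.
\end{lem}

\begin{proof}
The Laurent coefficients in $\epsilon$ are Cauchy integrals over a fixed circle, so they are continuous in $a\in\UU$. So is the proposed residue. We may therefore assume that $a$ is generic.

Let $\mathcal E$ be the collection of all sets $\{j\mid t\in H_j(y)\}$, where $t\in\C^k$. It includes $\emptyset$. For $A\in\mathcal E$, let $X_A$ be the set of points $t$ that give $A$. The sets $X_A$ partition $\C^k$, and $X_A\subset\{t'=\theta\}$ is the complement of the restricted arrangement with parameter $y^A$.

Fix $A\in\mathcal E$ of rank $r$, and substitute $z=y+\epsilon\xi$, $t'=\theta+\epsilon s$. Then $f_j=\epsilon(g_j(s)+\xi_j)$ for $j\in A$. For $j\in J^A$ we have $f_j=g_j(0,t'')+y_j^A+O(\epsilon)$. The remaining $f_j$ tend to nonzero constants. Thus
\[
\Phi-a_A\log\epsilon=\Phi_A(\xi,s)+\Phi^A(y^A,t'')+\mathrm{const}+O(\epsilon),
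\]
with a remainder holomorphic in $(\epsilon,s,t'')$.

Let $s_0$ and $t_0''$ be critical points of $\Phi_A$ and $\Phi^A$. They are nondegenerate by Theorem \ref{t:count}. By the implicit function theorem, $\Phi$ has a critical point $u(\epsilon)$, holomorphic in $\epsilon$, with $(s,t'')\to(s_0,t''_0)$. Its limit $(\theta,t_0'')\in X_A$ determines $A$ and $t_0''$, and then $s_0$ is the limit of $(t'-\theta)/\epsilon$. So different triples $(A,s_0,t_0'')$ give different critical points.

We claim that there are no others. By Theorem \ref{t:count}, the number of triples is $(-1)^k\sum_{A\in\mathcal E}\chi_A\,\chi(X_A)$. By \eqref{e:chi},
\[
\sum_{A\in\mathcal E}\chi_A\,\chi(X_A)
=\sum_{B:\ \Sigma\subset D_B}(-1)^{|B|}\sum_{A\in\mathcal E,\ A\supset B}\chi(X_A).
\]
The inner sum is the Euler characteristic of $\bigcap_{j\in B}H_j(y)$. This is a nonempty affine space, because $y\in\bar\Sigma\subset D_B$. So the inner sum is $1$ and the total is $\chi_J$. The number of triples is therefore $\mu(\Sigma)$, which proves the claim.

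At $u(\epsilon)$ we have
\[
\Hess\Phi=\epsilon^{-2r}\big(\Hess\Phi_A(s_0)\,\Hess\Phi^A(t_0'')+O(\epsilon)\big),
\qquad p^m=O(\epsilon^{-m(A)}).
\]
Hence this point contributes $O(\epsilon^{2r-m(A)})$ to $\rho_{y+\epsilon\xi}(p^m)$. The contribution is regular unless $e=1$ and $A$ is tight, and then its pole is simple. By \eqref{e:tight}, the residues of these contributions, summed over $s_0$ and $t_0''$, give $\rho_{A,\xi}(p^m)\rho^A_{y^A}(p^m)$.

It remains to identify the sets that occur. Let $A\in\mathcal E$ be tight. It is nonempty, and it gives critical points only if $\chi_A\ne0$. If $\Sigma\subset D_A$, then $\chi_A=0$ by \eqref{e:chi}. So $\chi_A\neq0$ implies $\bar\Sigma\cap D_A=W$, and $A$ is a block. Conversely, every block with $W_A=W$ belongs to $\mathcal E$.
\end{proof}

\subsection{Factorization of the residue}

\begin{thm}\label{t:fact}
If $m$ is $0$-admissible, then $\rho_x(p^m)$ is constant on $\Sigma$. If $m$ is $1$-admissible, then for $x\in\Sigma$
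\begin{equation}\label{e:fact}
\rho_x(p^m)=\sum_{\textup{tight blocks }A}\rho_{A,x}(p^m)\,\rho^A(p^m),
\end{equation}
where $\rho^A(p^m)$ denotes the constant value on $\Sigma^A$.
\end{thm}

\begin{proof}
The function $\rho_x(p^m)$ is holomorphic on $\Sigma$. Near $W^\circ$, write $x=y+\epsilon\xi$ and use $(y,\epsilon)$ as coordinates on $\bar\Sigma$.

Let $m$ be $0$-admissible. By Lemma \ref{l:wall}, the Laurent series in $\epsilon$ has no negative terms. So the function extends across every $W^\circ$. The rest of $\bar\Sigma-\Sigma$ has codimension at least two, so the function extends to $\bar\Sigma$. By \eqref{e:hom} it is homogeneous of degree zero, hence constant.

Let $m$ be $1$-admissible. The first part holds for all families, so by \eqref{e:tight} the constants $\rho^A(p^m)$ are well defined. If $W_A=W$, then $w_A(y+\epsilon\xi)=\epsilon$. For the other blocks $w_A(y)\ne0$. By \eqref{e:rigid} and Lemma \ref{l:wall}, the difference of the two sides of \eqref{e:fact} extends across every $W^\circ$, and hence to $\bar\Sigma$. It is homogeneous of degree $-1$, so it is zero.
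\end{proof}

\section{Potentials of first and second kind}\label{s:pot}

\subsection{Weights with no vanishing sums}

\begin{thm}\label{t:loc}
Let $a\in\UU$ and $x\in\Sigma$, and define $P,Q$ by \eqref{e:pot}. Then $\rho_x(p^m)=\der^mP$ for all $0$-admissible $m$, and $\rho_x(p^m)=\der^mQ(x)$ for all $1$-admissible $m$.
\end{thm}

\begin{proof}
We use induction on $k$. For $k=0$ there is nothing to prove.

Let $m$ be $1$-admissible, and let $A$ be a block of rank $r$. The factors $Q_A$ and $P^A$ in \eqref{e:rec} depend on disjoint sets of variables. If $A$ is not tight, then $m(J-A)>2(k-r)$, so $\der^m(Q_AP^A)=0$. If $A$ is tight, then \eqref{e:tight}, Lemma \ref{l:pre} and the induction hypothesis give
\[
\der^m(Q_AP^A)(x)=\rho_{A,x}(p^m)\,\rho^A(p^m).
\]
Summing over $A$ and using \eqref{e:fact}, we obtain $\der^mQ(x)=\rho_x(p^m)$.

Let $m$ be $0$-admissible. We pass from $Q$ to $P$ by the Euler field, cf.\ \cite{MV}. By \eqref{e:rel} and the case just proved,
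\[
a_J\,\rho_x(p^m)=\sum_jx_j\,\rho_x(p_jp^m)=\sum_jx_j\,\der_j\der^mQ(x).
\]
The polynomials $P_AP^A$ have degree $2k$. So $\der^mQ=\sum_A\der^m(P_AP^A)\log w_A+G$, where the coefficients of the logarithms are constants and $G$ is homogeneous of degree zero. The operator $\sum z_j\der_j$ kills $G$ and sends $\log w_A$ to $1$. Hence $a_J\rho_x(p^m)=\sum_A\der^m(P_AP^A)=a_J\der^mP$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The blocks and the forms $w_A$ do not depend on the weight. Let $\mathcal V$ be the linear span of the summands of $Q$ in \eqref{e:pot}, taken for all $\mathbf A$ and all weights in $\UU$. Each summand has the form $G\log w_A+G'/w_A$, where $G,G'$ are polynomials of degrees $2k$ and $2k+1$. So $\mathcal V$ is finite-dimensional.

To $F\in\mathcal V$ assign the function $(x,m)\mapsto\der^mF(x)$, where $x\in\Sigma$ and $m$ is $1$-admissible. These functions are single-valued and form a finite-dimensional vector space. Such a space is closed under pointwise limits. By Theorem \ref{t:loc}, it contains the function $(x,m)\mapsto\rho_x(p^m)$ for every weight in $\UU$. By Section \ref{s:compl}, it contains this function for every complete weight as well.

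This gives $Q\in\mathcal V$ satisfying \eqref{e:Q}. Every element of $\mathcal V$ is a sum over elementary subarrangements of the required kind. The same argument with the summands of $P$ gives \eqref{e:P}. \qed

\section{Universal potentials}\label{s:univ}

In this section the weight $a\in(\C^\times)^n$ is arbitrary.

\subsection{Formulas for multiplication}
Let $E=\{j_0<\dots<j_k\}\subset J$ have rank $k$. Put $\lambda_{j_s}=(-1)^sd_{E-j_s}$ and $f_E=\sum_{j\in E}\lambda_jz_j$. The set $C=\{j\in E\mid\lambda_j\neq0\}$ is a circuit; let $r$ be its rank. Since $\sum\lambda_jf_j=f_E$, we have an identity of rational functions
\begin{equation}\label{e:pf}
f_E\,p_E=\sum_{l\in C}\lambda_la_l\,p_{E-l}.
\end{equation}
Define
\[
P^0=\sum_Ic_I\prod_{i\in I}\frac{z_i^2}2,\qquad
Q^0=\sum_E\frac{\prod_{j\in E}a_j}{\prod_{j\in C}\lambda_j^2}\,
\frac{f_E^{2r}\log f_E}{(2r)!}\prod_{j\in E-C}\frac{z_j^2}2 .
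\]
The operator $\der_I\der_L$ kills the summand labeled by $E$ unless $I=E-i$ and $L=E-l$ with $i,l\in C$. In that case the result is
\begin{equation}\label{e:QE}
\frac{\prod_{j\in E}a_j}{\lambda_i\lambda_l}\,\Big(\log f_E+1+\frac12+\dots+\frac1{2r}\Big).
\end{equation}

Let $V$ be the span of the monomials $p_I$ labeled by bases, with the $p_j$ now regarded as independent variables. For $u\in V$, let $u(\der)$ be the corresponding differential operator and $[u]$ the image of $u$ in $\OO(x,a)$. Define a nondegenerate form $S$ on $V$ and symmetric operators $K_j(z)$, $z\notin\Delta$, by
\begin{equation}\label{e:K}
S(p_I,p_L)=\der_I\der_LP^0=c_I\delta_{I,L},\qquad
S(K_j(z)p_I,p_L)=\der_j\der_I\der_LQ^0(z).
\end{equation}
These are the contravariant form and the Gauss--Manin operators of \cite{V3}, \cite[Section 3]{V4}, with the flag $F_I$ written as $d_Ip_I$. The next lemma is Varchenko's multiplication formula in this notation.

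\begin{lem}\label{l:mult}
For $x\notin\Delta$ and $u\in V$ we have $p_j[u]=[K_j(x)u]$.
\end{lem}

\begin{proof}
Let $u=p_I$. If $j\notin I$, only $E=I\cup\{j\}$ contributes to $K_jp_I$, and \eqref{e:QE} gives $K_jp_I=f_E^{-1}\sum_l\lambda_la_lp_{E-l}$. By \eqref{e:pf}, this equals $p_jp_I$ as a rational function of $(z,t)$.

If $j\in I$, choose $v\in\C^k$ with $g_j(v)=1$ and $g_i(v)=0$ for $i\in I-j$. We have $\sum_ig_i(v)K_i=0$ by \eqref{e:QE}, since $f_E(g(v))=0$. Together with \eqref{e:rel}, this reduces the claim to the first case.
\end{proof}

\begin{cor}\label{c:fin}
For $x\notin\Delta$, the algebra $\OO(x,a)$ is finite-dimensional.
\end{cor}

\begin{proof}
The finite-dimensional space $[V]$ is stable under the invertible operators $p_j$, hence under their inverses. So it is an ideal. It contains the units $p_I$.
\end{proof}

\subsection{Arbitrary fibers}
Let $x\in\C^n$ be any point for which the critical set is finite. For $h\in\OO(x,a)$ put
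\[
\hat h=\sum_I\hat h_Ip_I\in V,\qquad \hat h_I=c_I^{-1}\rho_x(hp_I).
\]
Then $S(u,\hat h)=\rho_x([u]h)$ for $u\in V$, and $[\hat h]=h$ by Lemma \ref{l:bez}. Up to sign, $h\mapsto\hat h$ is the canonical map of \cite{V3}. For unbalanced weights its image is the space of singular vectors of $\A(x)$, which is constant along the stratum \cite{V3,V5}. For other weights the image may vary with $x$.

\begin{thm}\label{t:univ}
For $h_1,h_2\in\OO(x,a)$ and $j\in J$, the rational function $\der_j\hat h_1(\der)\hat h_2(\der)Q^0$ is regular at $x$, and
\begin{align*}
(h_1,h_2)_x&=(-1)^k\,\hat h_1(\der)\hat h_2(\der)P^0,\\
(p_jh_1,h_2)_x&=(-1)^k\,\der_j\hat h_1(\der)\hat h_2(\der)Q^0(x).
\end{align*}
\end{thm}

\begin{proof}
The first formula says that $S(\hat h_1,\hat h_2)=\rho_x(h_1h_2)$, which was noted above.

Put $u=\hat h_1$. If $f_E(x)=0$, then \eqref{e:pf} gives $\sum_{i\in C}u_{E-i}/\lambda_i=0$. By \eqref{e:QE}, such a set $E$ does not contribute to $K_j(z)u$. So $K_j(z)u$ is regular at $z=x$.

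Now keep $u$ fixed and let $(a,z,t)$ vary. Let $R$ be the part of the rational function $K_j(z)u$ that comes from the sets $E$ with $f_E(x)\ne0$. The other sets contribute zero for every weight, because the relations $\sum u_{E-i}/\lambda_i=0$ do not involve the weight. In the coordinates $(a,p,t)\in(\C^\times)^{2n}\times\C^k$, the critical point equations say that $p$ lies in the linear space
\begin{equation}\label{e:Y}
Y=\Big\{p\in\C^n\ \Big|\ \sum_jp_jg_j=0\Big\}.
\end{equation}
So they define a reduced irreducible variety, or the empty set. No function $f_E=\sum\lambda_ja_j/p_j$ vanishes identically on this variety. By Lemma \ref{l:mult}, $p_ju=R$ on a dense open subset of it, hence wherever $R$ is regular. Specializing to the given $(x,a)$, we get $p_jh_1=[K_j(z)u|_{z=x}]$. Pairing with $h_2$ gives the second formula.
\end{proof}

\section{Necessity of completeness}\label{s:conv}

\subsection{Proof of Theorem \ref{t:conv}}
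Sufficiency is part of Theorem \ref{t:main}. Suppose that $P$ exists on $\Omega$, and put $\mu=\mu(\C^n-\Delta)$.

\emph{Step 1: Bethe vectors.}
For the fixed weight $a$, the pairs $(z,t)$ with $t$ critical form a smooth $n$-dimensional variety $Z\cong(Y\cap(\C^\times)^n)\times\C^k$, see \eqref{e:Y}. The projection $Z\to\C^n$ is a finite unramified covering over a dense open set. By Corollary \ref{c:fin} and the assumption on $\Omega$, its image contains an open subset of $\Omega$. So there is a ball $\Omega'\subset\Omega$ over which the critical points are nondegenerate and are given by holomorphic functions $t^\alpha(z)$, $\alpha=1,\dots,d$, with $d\geq1$.

Let $p^\alpha$ be the value of $p$ at $t^\alpha$, and let $h_\alpha$ be a branch of $((-1)^k\Hess\Phi(t^\alpha))^{-1/2}$. Define $\psi_\alpha(z)\in V$ by $S(\psi_\alpha,u)=h_\alpha u(p^\alpha)$ for $u\in V$. By \eqref{e:orth} and Lemma \ref{l:mult},
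\[
S(\psi_\alpha,\psi_\beta)=\delta_{\alpha,\beta},\qquad K_j\psi_\alpha=p_j^\alpha\psi_\alpha .
\]
Let $N(z)$ be the span of the $\psi_\alpha(z)$.

\emph{Step 2: asymptotic solutions.}
We use the construction of \cite{RV,V3}. Define a $V$-valued formal series $\Psi_\alpha$ by letting $S(\Psi_\alpha,u)$ be the stationary phase expansion of $(2\pi\kappa)^{-k/2}\int e^{\Phi/\kappa}u\,dt$ at $t^\alpha$. It has the form
\[
\Psi_\alpha=e^{\Phi(z,t^\alpha)/\kappa}\,(\psi_\alpha+\kappa\phi_\alpha+\cdots).
\]
It satisfies $\kappa\der_j\Psi_\alpha=K_j\Psi_\alpha$. To see this, pair both sides with $p_I$. For $j\notin I$, differentiate under the integral and use the identity of rational functions from the proof of Lemma \ref{l:mult}. The case $j\in I$ reduces to this one as in that proof, because $\Psi_\alpha$ is invariant under the shifts $z\mapsto z+g(v)$. The coefficient of $\kappa$ in the equation is
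\begin{equation}\label{e:phi}
\der_j\psi_\alpha=(K_j-p_j^\alpha)\phi_\alpha,\qquad j\in J .
\end{equation}

\emph{Step 3: $N(z)$ is constant.}
Put $\Pi u=\sum_\alpha S(\psi_\alpha,u)\psi_\alpha$. Then $S(\Pi p_I,p_L)=\rho_z(p_Ip_L)=\der_I\der_LP$. Hence the vector $(\der_j\Pi)p_I$ depends on the pair $(j,I)$ only through the monomial $p_jp_I$.

Fix $\beta$ and put $\eta=\phi_\beta-\sum_\alpha S(\phi_\alpha,\psi_\beta)\psi_\alpha$. By \eqref{e:phi},
\begin{align*}
S((\der_j\Pi)p_I,\psi_\beta)
&=S(\der_j\psi_\beta,p_I)+\sum_\alpha h_\alpha p_I^\alpha\,(p_j^\beta-p_j^\alpha)\,S(\phi_\alpha,\psi_\beta)\\
&=S(K_j\phi_\beta,p_I)-\sum_\alpha h_\alpha p_j^\alpha p_I^\alpha\,S(\phi_\alpha,\psi_\beta)-p_j^\beta\,S(\eta,p_I).
\end{align*}
In the last line, the first term depends only on $p_jp_I$ by \eqref{e:K}, and the second clearly does too. So the same holds for $p_j^\beta S(\eta,p_I)$.

Dividing by $p_j^\beta p_I^\beta\ne0$, we see that $S(\eta,p_I)/p_I^\beta$ is the same for two bases that differ in one element. Any two bases are connected by such exchanges, so $\eta$ is a multiple of $\psi_\beta$. Hence $\phi_\beta\in N(z)$. By \eqref{e:phi}, $\der_j\psi_\beta\in N(z)$ for all $j$ and $\beta$. Thus $N(z)$ is constant on $\Omega'$.

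\emph{Step 4: the dimension.}
Let $x\in\Omega'$. The map $V\to\OO(x,a)$ is onto, with kernel $N^\perp$. By Step 3, a polynomial $u\in N^\perp$ vanishes at $p^\alpha(z)$ for all $\alpha$ and all $z\in\Omega'$. These points fill a nonempty open subset of $Y$, so $u$ vanishes on $Y$. But $Y$ does not depend on the weight. Therefore $u$ also maps to zero in $\OO(x,a')$ for $a'\in\UU$. The map $V\to\OO(x,a')$ is onto as well, so $\dim\OO(x,a)\ge\mu$. By \eqref{e:le} we get $\mu=d>0$, and $a$ is complete by Lemma \ref{l:one}. \qed

\subsection{Examples}
Completeness is strictly weaker than being unbalanced. Take $g_1=g_2=t_1$, $g_3=g_4=t_2$ and $a=(1,1,-1,-1)$. Then $a_J=0$, but for $x\notin\Delta$ there is one critical point, and $\mu=1$.

Completeness cannot be replaced by the constancy of $\dim\OO(x,a)$. Take $g_1=g_2=t_2$, $g_3=t_1$, $g_4=t_1+t_2$ and $a=(1,-1,1,-1)$. The critical point equations are $f_3=f_4$ and $1/f_4=1/f_1-1/f_2$. For every $x\notin\Delta$ they have exactly one solution, which is nondegenerate, while $\mu=2$. So the algebras form a line bundle over $\C^4-\Delta$, and yet no potential of first kind exists, even locally.

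\begin{rem}
Theorem \ref{t:conv} concerns the open stratum only. If $J$ itself is a block of $\Sigma$, the proof of Lemma \ref{l:pre} applies to every weight with finite critical set, and $\rho_\xi((\sum z_jp_j)^{2k})/(2k)!$ and $Q_J$ are then potentials. We do not know a necessary and sufficient condition on the weight for a general stratum.
\end{rem}

\begin{thebibliography}{ABF}

\bibitem[ABF]{ABF} D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels, S.~Telen, \emph{Likelihood degenerations}, Adv. Math. \textbf{414} (2023), 108863.

\bibitem[GH]{GH} Ph.~Griffiths, J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[HV]{HV} C.~Hertling, A.~Varchenko, \emph{Potentials of a Frobenius like structure}, arXiv:1712.08389; earlier version arXiv:1608.08423.

\bibitem[MV]{MV} E.~Mukhin, A.~Varchenko, \emph{Frobenius-like structure in Gaudin model}, arXiv:2201.03087.

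\bibitem[OT]{OT} P.~Orlik, H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem[PV]{PV} A.~Prudhom, A.~Varchenko, \emph{Potentials of a family of arrangements of hyperplanes and elementary subarrangements}, Mosc. Math. J. \textbf{19} (2019), 153--180; arXiv:1611.03944.

\bibitem[RV]{RV} N.~Reshetikhin, A.~Varchenko, \emph{Quasiclassical asymptotics of solutions to the KZ equations}, in: Geometry, topology and physics for Raoul Bott, International Press, 1995, 293--322.

\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[Si]{Si} R.~Silvotti, \emph{On a conjecture of Varchenko}, Invent. Math. \textbf{126} (1996), 235--248.

\bibitem[V1]{V1} A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. \textbf{97} (1995), 385--401.

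\bibitem[V2]{V2} A.~Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, Mosc. Math. J. \textbf{6} (2006), 195--210.

\bibitem[V3]{V3} A.~Varchenko, \emph{Quantum integrable model of an arrangement of hyperplanes}, SIGMA \textbf{7} (2011), Paper 032.

\bibitem[V4]{V4} A.~Varchenko, \emph{Arrangements and Frobenius like structures}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{24} (2015), 133--204.

\bibitem[V5]{V5} A.~Varchenko, \emph{Critical set of the master function and characteristic variety of the associated Gauss--Manin differential equations}, Arnold Math. J. \textbf{1} (2015); arXiv:1410.2438.

\end{thebibliography}

\end{document}
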